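\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ut}{\tilde U}

\begin{document}

\title{Local well-posedness and weak-strong uniqueness for the compressible Navier--Stokes system on moving domains with merely bounded density}
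\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the barotropic Navier--Stokes system with Navier slip conditions in a smooth three-dimensional domain whose motion is prescribed. For any $C^1$ pressure law, any bounded nonnegative initial density and any initial velocity in $H^1$ we construct a local solution, and we prove that it is unique among finite energy weak solutions with bounded density. The density may be discontinuous and may vanish, and no smallness is assumed. If the pressure grows like $\vr^\gamma$ with $\gamma>2$, the solution is unique among all finite energy weak solutions. For $3/2<\gamma\le2$ the same holds under one integrability condition at the initial time.
\end{abstract}

\noindent{\bf Keywords:} compressible Navier--Stokes equations, moving domain, discontinuous density, vacuum, local existence, weak-strong uniqueness.

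\medskip\noindent{\bf MSC:} 35Q30, 76N10, 35A02

\section{Introduction}

The density $\vr$ and the velocity $u$ of a viscous barotropic gas obey
\begin{gather}
\pa_t\vr+\Div(\vr u)=0,\label{CE}\\
\pa_t(\vr u)+\Div(\vr u\otimes u)+\nabla p(\vr)=\Div\St(\nabla u),\label{ME}
\end{gather}
where
\[
\St(\nabla u)=\mu\Big(\nabla u+\nabla^tu-\frac23\Div u\,\mathbb I\Big)+\eta\Div u\,\mathbb I,\qquad\mu>0,\ \eta\ge0 .
\]
We put $\nu=\frac43\mu+\eta$. Throughout the paper
\begin{equation}\label{press}
p\in C^1([0,\infty)),\qquad p(0)=0,\qquad H(\vr)=\vr\int_1^\vr\frac{p(s)}{s^2}\,ds .
\end{equation}
The pressure need not be monotone.

The gas fills a moving container. Let $\Omega_0\subset\R^3$ be a bounded domain of class $C^\infty$, let $V\in C_c^\infty([0,T_0]\times\R^3;\R^3)$, and let $\Phi$ be the flow of $V$. We write $\Omega_t=\Phi(t,\Omega_0)$, $\Gamma_t=\pa\Omega_t$ and $Q_T=\bigcup_{0<t<T}\{t\}\times\Omega_t$. With $n$ the outer normal and $\kappa\ge0$, the boundary and initial conditions are
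\begin{gather}
(u-V)\cdot n=0,\qquad[\St(\nabla u)n+\kappa(u-V)]_{\rm tan}=0\quad\text{on }\Gamma_t,\label{BC}\\
\vr(0)=\vr_0,\qquad(\vr u)(0)=\vr_0u_0 .\label{IC}
\end{gather}

Global finite energy weak solutions go back to Lions \cite{Li} and to Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. On moving domains with slip they were constructed in \cite{FKNNS}. Kreml, Ne\v casov\'a and Piasecki \cite{KNP} obtained local strong solutions of \eqref{CE}--\eqref{IC} for $p\in C^2$, $u_0\in H^3$ and $\vr_0\in H^2$ bounded away from zero, together with a weak-strong uniqueness principle. Their later paper \cite{KNP2} treats the no-slip problem in the $L_p$--$L_q$ setting. On fixed domains, strong solutions with vacuum and Sobolev density were found in \cite{CCK} and, for slip conditions, in \cite{CL}.

Solutions whose density is only bounded were constructed on fixed domains by Hoff \cite{Ho1,Ho2} and Desjardins \cite{De}. Their uniqueness is harder. It has been proved for a linear pressure law \cite{Ho3,DM}, and for densities with striated regularity \cite{DFP,LZ,FM}. Szlenk \cite{Sz} settled the case of the compressible Stokes system. The closest result to ours is due to Pescatore and Violini \cite{PV}. They prove uniqueness for all $C^1$ pressure laws on the \emph{two-dimensional torus}, provided both solutions have $\Div u\in L^1(L^\infty)$ and satisfy the energy equality, and one of them has the regularity \eqref{reg} below. The weak-strong uniqueness theorems of \cite{Ge,FJN,Fe,KNP}, and their extension to vacuum in \cite{FN2}, all need a spatial derivative of the density of the strong solution.

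We show that in three dimensions, on a moving domain, a bound on the density suffices for both existence and uniqueness. Weak solutions are defined in Section \ref{ss:weak}; the definition includes the energy inequality. We call a weak solution \emph{regular} if, with $\dot u=\pa_tu+u\cdot\nabla u$,
\begin{equation}\label{reg}
\vr\in L^\infty(Q_T),\quad u\in L^\infty(H^1),\quad\sqrt\vr\,\dot u\in L^2(L^2),\quad\sqrt t\,\dot u\in L^2(H^1).
\end{equation}

\begin{Theorem}\label{T1}
Assume that
\begin{equation}\label{data}
0\le\vr_0\in L^\infty(\Omega_0),\quad m_0:=\int_{\Omega_0}\vr_0>0,\quad u_0\in H^1(\Omega_0),\quad(u_0-V(0))\cdot n|_{\Gamma_0}=0.
\end{equation}
Then \eqref{CE}--\eqref{IC} has a regular solution on some interval $(0,T)$, and it is the only weak solution with bounded density. The time $T$ depends on the initial data only through upper bounds for $\|\vr_0\|_{L^\infty}$, $1/m_0$ and $\|u_0\|_{H^1}$.

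If in addition $\vr_0\in W^{1,q}(\Omega_0)$ with $3<q<6$, then on the same interval
\[
\vr\in L^\infty(W^{1,q}),\qquad\pa_t\vr\in L^2(L^q),\qquad u\in L^2(H^2)\cap L^1(W^{2,q}),
\]
and \eqref{CE}, \eqref{ME}, \eqref{BC} hold almost everywhere.
\end{Theorem}

To compare with weak solutions of unbounded density we use the growth condition
\begin{equation}\label{growth}
c\,s^\gamma\le p(s)\le C\,s^\gamma\quad\text{for all large }s,\qquad c>0.
\end{equation}

\begin{Theorem}\label{T2}
Let $T\le T_0$. Let $(r,U)$ be a regular solution and $(\vr,u)$ a weak solution on $(0,T)$, with the same data \eqref{data}. Assume one of the following:
\begin{itemize}
\item[(i)] $\vr$ is bounded;
\item[(ii)] \eqref{growth} holds with $\gamma>2$;
\item[(iii)] \eqref{growth} holds with $\frac32<\gamma\le2$, and $\dot U=\pa_tU+U\cdot\nabla U$ satisfies
\begin{equation}\label{extra}
\int_0^Tt^{\frac{2\gamma-3}{3\gamma-3}}\,\|\dot U\|_{L^6(\Omega_t)}^{4/3}\,dt<\infty .
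\end{equation}
\end{itemize}
Then $\vr=r$ and $u=U$ almost everywhere in $Q_T$, including the vacuum region.
\end{Theorem}

\begin{Remark}
By \eqref{reg}, condition \eqref{extra} is a restriction only near $t=0$. The strong solutions of \cite[Theorem 1.1]{KNP} have $\dot U\in L^\infty(H^1)$, so they are regular and satisfy \eqref{extra} for every $\gamma>3/2$. To our knowledge, the uniqueness statements above are new even for $V=0$.
\end{Remark}

The existence proof rests on Hoff's two estimates for the material derivative \cite{Ho1}. As in \cite{Ho2,CL}, one must deal with the fact that $\dot u$ is not tangential; we do so by modifying the material derivative. For uniqueness we take three ideas from \cite{PV}: the separate measurement of displacement and compression along trajectories, the correction of the velocity by an intermediate pressure, and an Osgood argument with the weight $1/t$. These build in turn on \cite{Ho3,Ha,Lo,CD}. We add the following.
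\begin{itemize}
\item Displacement is measured in $L^6$ and compression in $L^2$. With this choice the effective viscous flux is needed only in $W^{1,3}$, and the estimates close in three dimensions.
\item A weak solution is not known to have a flow. We lift it to a measure on curves in the space of positions and densities, and stop each curve when its density becomes large. The stopped mass is controlled by the compression, and the potential energy controls the high densities.
\item The boundary term created by the velocity correction is controlled by the $L^2$ norm of the correction, because the correction is a tangential gradient.
\end{itemize}

Section \ref{s:prel} contains definitions, tools and the approximation scheme. Sections \ref{s:CE} and \ref{s:ME} deal with the continuity equation and the linear momentum equation. Theorem \ref{T1} is proved in Section \ref{s:ex}, except for uniqueness, which is case (i) of Theorem \ref{T2}. The latter is proved in Section \ref{s:wsu}. Section \ref{s:rem} lists what is left open.

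\section{Preliminaries}\label{s:prel}

\subsection{Function spaces}

We write $\int$ for $\int_{\Omega_t}dx$, $\|\cdot\|_s$ for the norm of $L^s(\Omega_t)$, $\bar f$ for the mean over $\Omega_t$, and $L^a(W^{k,s})$ for $L^a(0,T;W^{k,s}(\Omega_t))$. These spaces, and convergence in them, are defined by pulling back with $\Phi$. We also use
\[
\|f\|_*=\sup\Big\{\int f\vp:\ \|\vp\|_{W^{1,6/5}(\Omega_t)}\le1\Big\}.
\]
Since $W^{1,6/5}\subset L^2$, we have $\|f\|_*\le C\|f\|_2$.

A field $\vp$ is \emph{tangential} if $\vp\cdot n=0$ on $\Gamma_t$, and $H^1_n$ denotes the tangential fields in $H^1(\Omega_t)$. Vector fields are pulled back by the Piola transform
\[
\hat\vp=J(\nabla\Phi)^{-1}\vp\circ\Phi,\qquad J=\det\nabla\Phi .
\]
It preserves tangency, and $\Div\hat\vp=J(\Div\vp)\circ\Phi$. Up to a term of order zero, $\pa_t\hat\vp$ is the transform of $\pa_t\vp+V\cdot\nabla\vp$. If $v-V$ is tangential, then $\frac d{dt}\int f=\int(\pa_tf+\Div(fv))$.

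We fix a smooth field $N$ on $[0,T_0]\times\R^3$ with $N=n$ on $\Gamma_t$, and set
\begin{align*}
a(w,\vp)&=\int\St(\nabla w):\nabla\vp+\kappa\int_{\Gamma_t}w\cdot\vp=\int\Big(\St(\nabla w):\nabla\vp+\kappa\Div\big((w\cdot\vp)N\big)\Big),\\
\cS(u,\vp)&=a(u-V,\vp)+\int\St(\nabla V):\nabla\vp .
\end{align*}

\subsection{Weak solutions}\label{ss:weak}

\begin{Definition}
A pair $(\vr,u)$ is a \emph{weak solution} if $0\le\vr\in L^\infty(L^\gamma)$ for some $\gamma>3/2$, if $p(\vr),H(\vr),\vr|u|^2\in L^\infty(L^1)$ and $u-V\in L^2(H^1_n)$, and if the following hold for a.a.\ $\tau$, with the values at $t=0$ given by \eqref{IC}.
\begin{itemize}
\item For $\vp\in C^\infty(\overline{Q_T})$ and $f\in C^1([0,\infty))$ with $f(0)=0$ and $f'$ constant for large arguments,
\begin{equation}\label{wCE}
\Big[\int f(\vr)\vp\Big]_0^\tau=\int_0^\tau\!\!\int f(\vr)(\pa_t\vp+u\cdot\nabla\vp)+\big(f(\vr)-\vr f'(\vr)\big)\vp\Div u .
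\end{equation}
\item For tangential $\vp\in C^\infty(\overline{Q_T};\R^3)$,
\begin{equation}\label{wME}
\Big[\int\vr u\cdot\vp\Big]_0^\tau+\int_0^\tau\cS(u,\vp)=\int_0^\tau\!\!\int\vr u\cdot(\pa_t\vp+u\cdot\nabla\vp)+p(\vr)\Div\vp .
\end{equation}
\item The energy inequality holds:
\begin{equation}\label{EI}
\Big[\int\frac12\vr|u|^2+H(\vr)-\vr u\cdot V\Big]_0^\tau+\int_0^\tau\cS(u,u-V)\le-\int_0^\tau\!\!\int\vr u\cdot(\pa_tV+u\cdot\nabla V)+p(\vr)\Div V .
\end{equation}
\end{itemize}
\end{Definition}

This is the class of \cite[Definition 2.1 and Proposition 6.1]{KNP}. We record two consequences of the definition.

Let $b\in C^1([0,\infty))$ have compact support and $b(0)=0$, and put $H_b(s)=s\int_1^sb(y)y^{-2}dy$. Taking $\vp=1$ and $f(s)=s\int_1^{s+\ep}b(y)y^{-2}dy$ in \eqref{wCE} and letting $\ep\to0$ gives
\begin{equation}\label{Hb}
\Big[\int H_b(\vr)\Big]_0^\tau=-\int_0^\tau\!\!\int b(\vr)\Div u .
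\end{equation}
If $\vr$ is bounded, this applies to $b=p$ and to $b(s)=s$.

For a regular solution, $\pa_tu=\dot u-u\cdot\nabla u$ lies in $L^2(t_0,T;L^{3/2})$ for all $t_0>0$. Hence, for smooth $\vp$ vanishing near $t=0$, the product $u\cdot\vp$ is an admissible test function in the continuity equation. Comparing with \eqref{wME}, we obtain for a.a.\ $t$
\begin{equation}\label{sME}
\int\vr\dot u\cdot\vp+\cS(u,\vp)=\int p(\vr)\Div\vp\qquad\text{for all }\vp\in H^1_n .
\end{equation}

\subsection{Auxiliary results}

We use five classical facts. The constants are uniform in $t\in[0,T_0]$, since the domains form a smooth compact family.

\medskip\noindent{\bf(A)} \emph{Korn--Poincar\'e inequality} \cite[Theorem 10.17]{FN1}. If $\vr\ge0$, $\int\vr\ge c_0>0$ and $\|\vr\|_\gamma\le c_1$ with $\gamma>6/5$, then
\[
\|w\|_{H^1}^2\le C(c_0,c_1,\gamma)\Big(a(w,w)+\int\vr|w|^2\Big)\qquad\text{for all }w\in H^1 .
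\]

\noindent{\bf(B)} \emph{Neumann problem} \cite{ADN,Yu,FuMo}. Put $\cK\pi=\nabla\psi$, where $\nu\Delta\psi=\pi-\bar\pi$ and $\pa_n\psi=0$. Then $\|\cK\pi\|_{W^{1,s}}\le Cs\|\pi\|_s$ for $2\le s<\infty$, with $C$ independent of $s$. Also $\cK$ maps $W^{1,s}$ to $W^{2,s}$ and $C^\alpha$ to $C^{1,\alpha}$. For any $\psi\in H^1$ and $2\le s<\infty$,
\begin{equation}\label{weakN}
\|\nabla\psi\|_s\le C_s\sup\Big\{\int\nabla\psi\cdot\nabla\vp:\ \vp\in C^\infty(\overline{\Omega_t}),\ \bar\vp=0,\ \|\nabla\vp\|_{s'}\le1\Big\}.
\end{equation}

\noindent{\bf(C)} \emph{Lam\'e system with slip} \cite{ADN}. Let $2\le s\le6$. If $w\in H^1_n$ satisfies $a(w,\vp)=\int f\cdot\vp+\int_{\Gamma_t}h\cdot\vp$ for all $\vp\in H^1_n$, then
\[
\|w\|_{W^{2,s}}\le C\big(\|f\|_s+\|h\|_{W^{1-1/s,s}(\Gamma_t)}+\|w\|_{H^1}\big).
\]

\noindent{\bf(D)} \emph{Pointwise inequality} \cite{Haj}. For $f\in W^{1,s}$, $6/5\le s\le\infty$, there is a function $\cM f\ge0$ (a multiple of the maximal function of the gradient of an extension of $f$) such that, outside a null set,
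\[
|f(x)-f(y)|\le|x-y|\big(\cM f(x)+\cM f(y)\big),\qquad\|\cM f\|_s\le C\|f\|_{W^{1,s}},
\]
with $C$ independent of $s$. Conversely, a function in $L^s$ that satisfies such an inequality with an $L^s$ majorant belongs to $W^{1,s}$.

\medskip\noindent{\bf(E)} \emph{Renormalization} \cite{DL}. Let $u-V\in L^2(H^1_n)$. A bounded solution of \eqref{wCE} with $f(s)=s$ belongs to $C([0,T];L^2)$, satisfies \eqref{wCE} for all admissible $f$, and is determined by its initial value. (Extend $\vr$ by zero and $u$ as a Sobolev field.)

\begin{Lemma}\label{L:K}
Let $\pi\in L^\infty(\Omega_t)$, $z=\cK\pi$ and $B\vp=\kappa\vp-2\mu(\vp\cdot\nabla)N$. For $\vp\in H^1_n$,
\begin{gather}
a(z,\vp)=\int\pi\Div\vp+\int_{\Gamma_t}z\cdot B\vp,\label{K1}\\
\Big|\int_{\Gamma_t}z\cdot B\vp\Big|\le C\|z\|_2\|\vp\|_{H^1},\qquad\|z\|_6+|\bar\pi|\le C\|\pi\|_* .\label{K2}
\end{gather}
If $u-V\in H^1_n$ and $\int f\cdot\vp+\cS(u,\vp)=\int\pi\Div\vp$ for all $\vp\in H^1_n$, then for $2\le s\le6$
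\begin{equation}\label{ell}
\|u-\cK\pi\|_{W^{2,s}}+\|\nu\Div u-\pi\|_{W^{1,s}}\le C\big(1+\|f\|_s+\|\pi\|_\infty+\|u\|_{H^1}\big).
\end{equation}
\end{Lemma}

\begin{proof}
By density it suffices to prove \eqref{K1} for smooth $\pi$. Since $z$ is a gradient, two integrations by parts give
\[
\int\nabla z:\nabla\vp=\int\Div z\Div\vp+\int_{\Gamma_t}n\cdot(\vp\cdot\nabla)z .
\]
Differentiating $z\cdot N=0$ along the tangential field $\vp$ gives $n\cdot(\vp\cdot\nabla)z=-z\cdot(\vp\cdot\nabla)N$. Now \eqref{K1} follows from $\nu\Div z=\pi-\bar\pi$ and $\int\Div\vp=0$.

Put $\Psi=N\times B\vp$. As $z\cdot n=0$, we have $z\cdot B\vp=(n\times z)\cdot\Psi$ on $\Gamma_t$. As $\operatorname{curl}z=0$,
\[
\int_{\Gamma_t}z\cdot B\vp=\int\Div(z\times\Psi)=-\int z\cdot\operatorname{curl}\Psi .
\]
This gives the first bound in \eqref{K2}. The second follows from \eqref{weakN} and from testing $\pi$ with a constant.

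By \eqref{K1}, the tangential field $u-V-z$ satisfies the hypothesis of (C) with volume force $\Div\St(\nabla V)-f$ and boundary force $-\St(\nabla V)n-B^tz$. Together with (B) and $\nu\Div u-\pi=\nu\Div(u-z)-\bar\pi$, this proves \eqref{ell}.
\end{proof}

We also need a regularization that respects tangency and bounds on the divergence.

\begin{Lemma}\label{L:smooth}
For $0<\ep\le\frac12$ there are linear operators $\Pi_\ep$, continuous from $L^2(Q_T)$ to $C^k(\overline{Q_T})$ for every $k$, whose values are tangential fields and which have the following properties. All bounds are independent of $\ep$ and $T$.
\begin{itemize}
\item[(a)] For $1<a,s<\infty$, the $\Pi_\ep$ are bounded and converge strongly to the identity on $L^a(L^s)$ and on the tangential fields in $L^a(W^{1,s})$. If $\pa_t\hat\vp\in L^2(L^s)$, then $\pa_t\widehat{\Pi_\ep\vp}\to\pa_t\hat\vp$ in this space. Moreover $\|\sqrt t\,\pa_t\widehat{\Pi_\ep\vp}\|_{L^2(L^2)}\le C\|\sqrt t\,\pa_t\hat\vp\|_{L^2(L^2)}$.
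\item[(b)] For $\vp\in L^2(H^1_n)$ we have $\Div\Pi_\ep\vp=\cJ_\ep\Div\vp$. The operators $\cJ_\ep$ are bounded on $L^2(H^1)$ and on $L^a(L^\infty)$, $1\le a\le\infty$. They converge strongly to the identity on $L^2(Q_T)$, and $\|\cJ_\ep f\|_{L^2(Q_\tau)}\le C\|f\|_{L^2(Q_{\min(\tau+\ep T,T)})}$.
\end{itemize}
\end{Lemma}

\begin{proof}
By the Piola transform we may work on $\Omega_0$. Let $\vp=\mathcal P\vp+\nabla\psi$ be the Helmholtz decomposition, $E$ an extension operator, $\theta_\ep$ a mollifier, and $e^{\ep\Delta}$ the Neumann heat semigroup. Set
\[
S_\ep\vp=\mathcal P(\theta_\ep*E\vp)+\nabla e^{\ep\Delta}\psi .
\]
This field is smooth and tangential. The projection $\mathcal P$ is bounded on $L^s$ and on $W^{1,s}$. The semigroup is strongly continuous on $W^{1,s}$ and on $\{\psi\in W^{2,s}:\pa_n\psi=0\}$, and it is a contraction on $L^\infty$. For $\vp\in H^1_n$ we have $\Div S_\ep\vp=e^{\ep\Delta}\Div\vp$. Now choose $0\le\theta\in C_c^\infty(0,1)$ with integral one and put
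\[
\Pi_\ep\vp(t)=\int_0^1S_\ep\vp\big((1-\ep)t+\ep Ty\big)\,\theta(y)\,dy .
\]
The times used lie in $(0,T)$ and between $t/2$ and $t+\ep T$. All the assertions follow.
\end{proof}

\subsection{Approximation scheme}\label{ss:scheme}

Choose smooth $\vr_0^\ep\to\vr_0$ in $L^2(\Omega_0)$ with $\ep\le\vr_0^\ep\le\|\vr_0\|_\infty+1$ and $\int\vr_0^\ep\ge m_0/2$. Choose smooth $p_\ep\to p$ in $C^1_{\rm loc}([0,\infty))$. Put
\[
\|\omega\|_{\mathcal X}=\|\omega\|_{L^4(W^{1,3})}+\|\sqrt t\,\pa_t\omega\|_{L^2(L^2)} .
\]
For $R\ge1$ and $T\le T_0$ with $TR^4\le1$, define
\[
\cC=\big\{\omega\text{ tangential}:\ \|\omega\|_{\mathcal X}\le R,\ \|\Div\omega\|_{L^1(L^\infty)}\le1\big\}.
\]
Given $\omega\in\cC$, let $v=V+\Pi_\ep\omega$ and $D=\pa_t+v\cdot\nabla$. Lemma \ref{L:smooth} gives
\begin{equation}\label{vb}
\|v\|_{\mathcal X}\le CR,\qquad\|\Div v\|_{L^1(L^\infty)}\le C .
\end{equation}
We solve first
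\begin{equation}\label{lCE}
\pa_t\vr+\Div(\vr v)=0,\qquad\vr(0)=\vr_0^\ep,
\end{equation}
and then, for $u$ with $u(0)=u_0$ and $u-V$ tangential,
\begin{equation}\label{lME}
\int\vr Du\cdot\vp+\cS(u,\vp)=\int p_\ep(\vr)\Div\vp\qquad\text{for all }\vp\in H^1_n .
\end{equation}
We shall find a fixed point of the map $\mathcal T_\ep\omega=u-V$ and let $\ep\to0$.

\section{Continuity equation}\label{s:CE}

\begin{Proposition}\label{P:char}
Let $v-V\in L^2(W^{1,6})$ be tangential and $\Div v\in L^1(L^\infty)$. Assume that, for some $g\in L^1(0,T)$,
\[
|v(t,x)-v(t,x')|\le g(t)|x-x'|\big(1+\log^+|x-x'|^{-1}\big).
\]
Then the flow $Y(t,\cdot):\overline{\Omega_0}\to\overline{\Omega_t}$ of $v$ and its inverse are H\"older continuous, uniformly in $t$, and preserve null sets. The bounded solution of $\pa_t\vr+\Div(\vr v)=0$ with datum $\vr_0\in L^\infty$ is given by
\begin{equation}\label{char}
\vr(t,Y(t,y))=\vr_0(y)\exp\Big(-\int_0^t\Div v(t',Y(t',y))\,dt'\Big).
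\end{equation}
\end{Proposition}

\begin{proof}
For smooth $v$ this is the method of characteristics. In general, $v_\ep=V+\Pi_\ep(v-V)$ converges to $v$ in $L^1(L^\infty)$. By Osgood's lemma the forward and backward flows of $v_\ep$ converge uniformly to those of $v$, and the limits are H\"older continuous. By Lemma \ref{L:smooth}(b), the Jacobians $\exp\int_0^t\Div v_\ep(t',Y_\ep)\,dt'$ are bounded above and below uniformly in $\ep$. They converge in $L^1$ to $\exp\int_0^t\Div v(t',Y)\,dt'$, as one sees by approximating $\Div v$ in $L^2$ by continuous functions. The change of variables formula therefore passes to the limit. The image of $\vr_0\,dy$ under $Y(t)$ thus has the density \eqref{char}. It solves the equation, and (E) gives uniqueness.
\end{proof}

In particular, by \eqref{vb}, the solution of \eqref{lCE} is smooth on $\overline{Q_T}$ and satisfies
\begin{equation}\label{rb}
\ep/C\le\vr\le C,\qquad\int\vr\ge m_0/2,
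\end{equation}
with $C$ independent of $\ep$, $R$, $T$ and $\omega$.

For a weak solution we have the following substitute for \eqref{char}. Given $M\ge1$, fix a smooth nondecreasing function $\ell$ on $(0,\infty)$ that equals $\log$ on $(0,3M]$ and is constant on $[4M,\infty)$.

\begin{Proposition}\label{P:paths}
Let $(\vr,u)$ be a weak solution. There is a Borel measure of mass $m_0$ on $C([0,T];\R^3\times\R)$, concentrated on absolutely continuous curves $(X,\Xi)$, with the following properties. The law of $(X,\Xi)(0)$ is the image of $\vr_0\,dx$ under $x\mapsto(x,\ell(\vr_0(x)))$. For a.a.\ $t$ the law of $X(t)$ is $\vr(t)\,dx$, and for almost every curve
\[
\Xi(t)=\ell(\vr(t,X)),\qquad X'(t)=u(t,X),\qquad\Xi'(t)=-\big(\vr\ell'(\vr)\Div u\big)(t,X).
\]
\end{Proposition}

\begin{proof}
Let $\lambda_t$ be the image of $\vr(t)\,dx$ under $x\mapsto(x,\ell(\vr(t,x)))$. For $\theta\in C_c^\infty(\R)$ the function $f(s)=s\,\theta(\ell(s))$ is admissible in \eqref{wCE}, and $f-sf'=-s^2\ell'(s)\theta'(\ell(s))$. So \eqref{wCE} says that $\lambda_t$ solves the continuity equation in $\R^4$, with the stated initial value and with velocity
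\[
\mathbf b=\big(u,\,-\vr\ell'(\vr)\Div u\big).
\]
This is obtained first for test functions $\vp(t,x)\theta(\xi)$, and then for all test functions by density. Since $s(s\ell'(s))^2$ is bounded, $\int_0^T\!\int|\mathbf b|^2d\lambda_t\,dt<\infty$. Under this condition the superposition principle \cite[Lemma 8.1.2 and Theorem 8.2.1]{AGS} applies. It states that $\lambda_t$ has a narrowly continuous representative, and that this representative is the family of time marginals of a measure concentrated on absolutely continuous integral curves of $\mathbf b$.
\end{proof}

\section{Linear momentum equation}\label{s:ME}

\begin{Proposition}\label{P:lin}
Problem \eqref{lME} has a unique solution with $w=u-V\in C([0,T];H^1)$ and $\pa_tw\in L^2(L^2)$. It is smooth up to the boundary for $t>0$, and
\begin{gather}
\|w\|_{L^\infty(H^1)}+\|w\|_{L^2(W^{1,6})}+\|\sqrt\vr Du\|_{L^2(L^2)}+\|\nu\Div w-p_\ep(\vr)\|_{L^2(H^1)}\le C_1,\label{est1}\\
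\|\sqrt t\,Du\|_{L^2(H^1)}+\|w\|_{\mathcal X}\le C_1,\qquad\|\Div w\|_{L^1(L^\infty)}\le C_1T^{1/8}.\label{est2}
\end{gather}
The constant $C_1$ is independent of $\ep$, $R$, $T$ and $\omega$. It depends on the initial data only through the bounds listed in Theorem \ref{T1}.
\end{Proposition}

The Piola transform turns \eqref{lME} into a linear parabolic problem in the fixed space $H^1_n(\Omega_0)$ with smooth coefficients. The matrix in front of the time derivative is symmetric and positive definite. The principal part is symmetric and satisfies G\aa rding's inequality by (A). Existence, uniqueness and smoothness for $t>0$ thus follow from the standard linear theory (Galerkin's method, weighted estimates of time derivatives, and elliptic regularity). The rest of this section proves the uniform bounds.

\subsection{A tangential material derivative}

Put $\Lambda=1+\|v\|_{W^{1,3}}$. By \eqref{vb} and $TR^4\le1$,
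\begin{equation}\label{Lam}
\int_0^T\big(\Lambda^2+t\Lambda^4+R^4+R^{-2}t\|\pa_tv\|_2^2\big)\,dt\le C .
\end{equation}
Define $\cL\vp=(\vp\cdot DN)N$. The derivative $D$ is tangent to the lateral boundary of $Q_T$. So, for smooth tangential $\vp$, we have $(D\vp+\cL\vp)\cdot n=D(\vp\cdot N)=0$ on $\Gamma_t$. That is, $D+\cL$ preserves tangency. Since $\|DN\|_{W^{1,3}}\le C\Lambda$, H\"older's inequality gives
\begin{equation}\label{Lb}
\|\cL\vp\|_2+\|\cL\vp\|_{W^{1,6/5}}\le C\Lambda\|\vp\|_{H^1},\qquad\|\cL\vp\|_{H^1}\le C\Lambda\|\vp\|_{W^{1,6}} .
\end{equation}

Let $\cQ(\vp)=\int\big(p_\ep(\vr)\mathbb I-\St(\nabla V)\big):\nabla\vp$. We use the transport formula, the volume form of $a$, and the identities $[D,\pa_j]=-\pa_jv\cdot\nabla$ and $Dp_\ep(\vr)=-\vr p_\ep'(\vr)\Div v$. For all smooth $\vp$ they give
\begin{equation}\label{comm}
\begin{aligned}
\Big|\frac d{dt}a(w,\vp)-a(Dw,\vp)-a(w,D\vp)\Big|&\le C\Lambda\|w\|_{W^{1,6}}\|\vp\|_{H^1},\\
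\Big|\frac d{dt}\cQ(\vp)-\cQ(D\vp)\Big|&\le C\Lambda\|\vp\|_{H^1}.
\end{aligned}
\end{equation}
Also $\frac d{dt}\int\vr f=\int\vr Df$. Finally set
\[
A=Dw+\cL w,\qquad G=DV-\cL w,\qquad\cN(\vp)=\int\vr Du\cdot\vp+a(w,\vp)-\cQ(\vp).
\]
Then $Du=A+G$, the field $A$ is tangential, and \eqref{lME} says that $\cN$ vanishes on tangential fields.

\subsection{Proof of Proposition \ref{P:lin}}

\emph{First estimate.} Let
\[
e_1=\frac12a(w,w)-\cQ(w)+\int\vr|w|^2+C_0,\qquad e_2=\int\vr|A|^2 .
\]
By (A) and \eqref{rb}, $e_1$ is comparable to $1+\|w\|_{H^1}^2$ if $C_0$ is large. We have $\|G\|_2\le C\Lambda\sqrt{e_1}$, so \eqref{ell} and (B) give
\begin{equation}\label{W16}
\|\sqrt\vr Du\|_2+\|w\|_{W^{1,6}}\le C\big(\sqrt{e_2}+\Lambda\sqrt{e_1}\big).
\end{equation}
The identity $\cN(A)=0$ reads
\[
e_2+a(w,Dw)-\cQ(Dw)=-\int\vr G\cdot A-a(w,\cL w)+\cQ(\cL w).
\]
We apply \eqref{comm} on the left, and \eqref{Lb} with $|a(w,\cL w)|\le C\|w\|_{W^{1,6}}\|\cL w\|_{W^{1,6/5}}$ on the right. Adding $\frac d{dt}\int\vr|w|^2=2\int\vr w\cdot(A-\cL w)$, we obtain
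\[
e_1'+e_2\le C\Lambda\sqrt{e_1}\big(\sqrt{e_2}+\Lambda\sqrt{e_1}\big)\le\tfrac12e_2+C\Lambda^2e_1 .
\]
Gronwall's lemma and \eqref{Lam} give $\sup e_1+\int_0^Te_2\le C$. With \eqref{W16} and \eqref{ell} this proves \eqref{est1}. Interpolation gives $\|w\|_{L^4(W^{1,3})}\le C$.

\medskip\emph{Second estimate.} Put $W=\sqrt{e_2}+\Lambda$, so that $\int_0^TW^2\le C$. By \eqref{W16},
\[
|\cN(\vp)|\le CW\big(\|\vp\|_2+\|\vp\|_{W^{1,6/5}}\big)\qquad\text{for all smooth }\vp .
\]
Differentiating $\cN(A)=0$ in time and using \eqref{comm}, we find
\[
\Big|\int\vr D^2u\cdot A+a(Dw,A)+\cN(DA)\Big|\le C\Lambda W\|A\|_{H^1}.
\]
Since $DA+\cL A$ is tangential, $\cN(DA)=-\cN(\cL A)$. By \eqref{Lb}, this term and $a(\cL w,A)$ are both bounded by $C\Lambda W\|A\|_{H^1}$. Substituting $D^2u=DA+DG$ and $Dw=A-\cL w$, we get
\[
\frac12e_2'+a(A,A)\le C\Lambda W\|A\|_{H^1}+\int\vr|DG||A| .
\]
We have $|D^2V|+|D^2N|\le C(1+|v|^2+|Dv|)$, and hence
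\[
|DG|\le C(1+|v|)|A|+C(1+|w|)\big(1+|v|^2+|v||\nabla v|+|\pa_tv|\big).
\]
As $\|w\|_6\le C$, the terms without $\pa_tv$ contribute at most $C(\Lambda\sqrt{e_2}+\Lambda^2)\|A\|_6\le C\Lambda W\|A\|_{H^1}$. For any $\vartheta>0$, the remaining term is at most
\[
C\|\pa_tv\|_2\|\vr A\|_3\le C\|\pa_tv\|_2\,e_2^{1/4}\|A\|_{H^1}^{1/2}\le\vartheta\|A\|_{H^1}^2+C_\vartheta\big(R^{-2}\|\pa_tv\|_2^2+R^4e_2\big).
\]
Using (A), we arrive at
\[
e_2'+c\|A\|_{H^1}^2\le C(\Lambda^2+R^4)e_2+C\Lambda^4+CR^{-2}\|\pa_tv\|_2^2 .
\]
We multiply by $t$. Since $e_2\in L^1(0,T)$, we have $\liminf_{t\to0}te_2=0$. Gronwall's lemma and \eqref{Lam} then yield
\[
\sup_{(0,T)}te_2+\int_0^Tt\|A\|_{H^1}^2\le C,\qquad\text{and so}\qquad\int_0^Tt\Lambda^2W^2\le C .
\]
By \eqref{Lb} and $\pa_tw=A-\cL w-v\cdot\nabla w$,
\[
\|Du\|_{H^1}+\|\pa_tw\|_2\le C\big(\|A\|_{H^1}+\Lambda W\big).
\]
This proves the first bound in \eqref{est2}. Finally, \eqref{ell} with $s=4$ gives
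\[
\|\Div w\|_\infty\le C\big(1+\|\vr Du\|_4\big)\le C+CW^{1/4}\big(\sqrt t\,\|Du\|_{H^1}\big)^{3/4}t^{-3/8}.
\]
H\"older's inequality with exponents $8$, $8/3$, $2$ gives the second bound. \qed

\section{Proof of Theorem \ref{T1}}\label{s:ex}

\subsection{Construction of the approximate solutions}

Take $R=\max(1,C_1)$, and then $T\le T_0$ with $TR^4\le1$ and $C_1T^{1/8}\le1$. By Proposition \ref{P:lin}, $\mathcal T_\ep$ maps $\cC$ into itself.

The set $\cC$ is convex and closed in $L^2(Q_T)$. It is compact: the Aubin--Lions lemma applies on each interval $(t_0,T)$, and the $L^4$ bound in time controls $(0,t_0)$. If $\omega_j\to\omega$ in $L^2(Q_T)$, then the corresponding $v_j$ and $\vr_j$ converge in every $C^k$. The energy estimate for the difference of two solutions of \eqref{lME} then shows that $\mathcal T_\ep\omega_j\to\mathcal T_\ep\omega$.

Schauder's theorem provides a fixed point $w_\ep$. We denote the corresponding functions by $\vr_\ep$, $u_\ep=V+w_\ep$ and $v_\ep=V+\Pi_\ep w_\ep$. They satisfy \eqref{rb}, \eqref{est1} and \eqref{est2}.

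\subsection{Convergence of the approximate solutions}

Along a subsequence, $u_\ep$ and $v_\ep$ converge to the same limit $u$, strongly in $L^2(Q_T)$ and weakly in $L^2(H^1)$. By \eqref{lCE} and the Arzel\`a--Ascoli theorem, we may assume that $\vr_\ep\to\vr$ in $C_{\rm weak}([0,T];L^2)$, and hence strongly in $L^2((H^1)')$. The limit is a bounded solution of \eqref{CE}, and it is renormalized by (E).

Strong convergence of the density follows from a variant of Lions' argument \cite{Li}. We use \eqref{Hb} with $b(s)=s$, its analogue for \eqref{lCE}, and the weak convergence of $\Div v_\ep$. For every $\tau$ they give
\begin{equation}\label{rlogr}
\int_{\Omega_\tau}(\vr_\ep\log\vr_\ep-\vr\log\vr)=o(1)-\int_0^\tau\!\!\int(\vr_\ep-\vr)\Div v_\ep .
\end{equation}
With $F_\ep=\nu\Div w_\ep-p_\ep(\vr_\ep)$ we have
\[
\nu\Div v_\ep=\nu\Div V+\cJ_\ep F_\ep+\cJ_\ep p(\vr)+\cJ_\ep\big(p_\ep(\vr_\ep)-p(\vr)\big).
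\]
The first two terms are bounded in $L^2(H^1)$, and the third converges strongly in $L^2(Q_T)$. So these three contribute $o(1)$ to \eqref{rlogr}. By Lemma \ref{L:smooth}(b) and the Lipschitz continuity of $p$, the fourth contributes at most $C\int_0^\tau\|\vr_\ep-\vr\|_2^2+o(1)$.

Let $d(\tau)=\limsup_{\ep\to0}\|\vr_\ep(\tau)-\vr(\tau)\|_2^2$. For small $c>0$, the function $s\log s-cs^2$ is convex on the range of the densities. Weak lower semicontinuity shows that the upper limit of the left-hand side of \eqref{rlogr} is at least $c\,d(\tau)$. Fatou's lemma gives $d(\tau)\le C\int_0^\tau d$, so $d=0$. Thus $\vr_\ep(\tau)\to\vr(\tau)$ in $L^s$ for all $\tau$ and all $s<\infty$.

We can now pass to the limit in the conservative form of \eqref{lME} and obtain \eqref{wME}. Since $\pa_tu_\ep+v_\ep\cdot\nabla u_\ep\to\dot u$ in distributions, \eqref{est1} and \eqref{est2} imply \eqref{reg}. Testing \eqref{lME} with $w_\ep$ gives
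\[
\Big[\int\frac12\vr_\ep|u_\ep|^2-\vr_\ep u_\ep\cdot V\Big]_0^\tau+\int_0^\tau\cS(u_\ep,w_\ep)=\int_0^\tau\!\!\int p_\ep(\vr_\ep)\Div w_\ep-\vr_\ep u_\ep\cdot(\pa_tV+v_\ep\cdot\nabla V).
\]
Lower semicontinuity and \eqref{Hb} with $b=p$ yield \eqref{EI}. So $(\vr,u)$ is a regular solution.

\subsection{Propagation of regularity}

Let $\vr_0\in W^{1,q}$ with $3<q<6$. By \eqref{reg} and interpolation, $\vr\dot u\in L^1(L^q)$. By \eqref{sME} and \eqref{ell},
\[
u-\cK p(\vr)\in L^2(H^2)\cap L^1(W^{2,q}),\qquad F:=\nu\Div u-p(\vr)\in L^1(W^{1,q}).
\]
By (B) and Morrey's inequality, $\cK p(\vr)$ is log-Lipschitz uniformly in time. Hence Proposition \ref{P:char} applies to $v=u$. It shows that $\tilde\vr(t,y)=\vr(t,Y(t,y))$ solves
\[
\nu\,\pa_t\tilde\vr=-\tilde\vr\,\big(F(t,Y)+p(\tilde\vr)\big).
\]
As $\tilde\vr$ is bounded and $F\in L^1(L^\infty)$, Gronwall's lemma gives
\begin{equation}\label{diffq}
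|\tilde\vr(t,y)-\tilde\vr(t,y')|\le C|\vr_0(y)-\vr_0(y')|+C\int_0^t|F(t',Y(t',y))-F(t',Y(t',y'))|\,dt' .
\end{equation}
Since $W^{1,q}\subset C^{1-3/q}$, it follows that $\vr$ is bounded in $C^\alpha(\overline{\Omega_t})$ for some $\alpha>0$. By (B), $u\in L^1(W^{1,\infty})$, so $Y(t)$ is bi-Lipschitz uniformly in $t$. Now \eqref{diffq} and both directions of (D) give $\vr\in L^\infty(W^{1,q})$. Therefore $\cK p(\vr)\in L^\infty(W^{2,q})$, which gives the stated regularity of $u$. The remaining assertions follow from \eqref{CE} and \eqref{sME}. \qed

\section{Weak-strong uniqueness}\label{s:wsu}

Let $(r,U)$ and $(\vr,u)$ be as in Theorem \ref{T2}. Constants may now depend on both solutions, and a dot means $\pa_t+U\cdot\nabla$. Fix $M\ge1$ with $r\le M$. In case (i) we also require $\vr\le M$, and we put $\gamma=3$. In the other cases we require that \eqref{growth} hold on $[M,\infty)$. Define $m\in(2,6)$ and $s_0\in(3,\infty)$ by
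\[
\frac1m=\frac12-\frac1{2\gamma}=\frac16+\frac1{s_0}.
\]
This is possible because $\gamma>3/2$. Note that $\vr u\in L^\infty(L^{m'})$.

Put $U_*=U-\cK p(r)$, $F=\nu\Div U-p(r)$ and $g=1+\|r\dot U\|_4$. By \eqref{reg} and interpolation, $g\in L^1(0,T)$, and $g\in L^2(t_0,T)$ for every $t_0>0$. By \eqref{sME}, \eqref{ell} and (B),
\begin{equation}\label{Ub}
\|U_*\|_{W^{1,\infty}}+\|F\|_{W^{1,4}}+\|\Div U\|_\infty\le Cg,\qquad\|U\|_{W^{1,s}}\le C_sg\quad(s<\infty).
\end{equation}

\subsection{Distance between the solutions}

We apply Proposition \ref{P:paths} to both solutions and call the curves $(X,\Xi)$ for $(\vr,u)$ and $(Y,\Theta)$ for $(r,U)$. The two measures have the same initial law. Taking their product conditionally on the initial point, we obtain a measure $\PP$ on pairs of curves with $(X,\Xi)(0)=(Y,\Theta)(0)$. We have $\Theta=\log r(t,Y)\le\log M$ and $\Theta'=-\Div U(t,Y)$.

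Let $\sigma$ be the first time at which $\Xi=\log2M$, with $\sigma=\infty$ if there is none. Define $\delta=\delta_1+\delta_2$, where
\[
\delta_1(t)=\|(X-Y)(t\wedge\sigma)\|_{L^6(\PP)},\qquad\delta_2(t)=\|(\Xi-\Theta)(t\wedge\sigma)\|_{L^2(\PP)} .
\]
On $\{\sigma>t\}$ we have $\vr(t,X)<2M$, $\Xi=\log\vr(t,X)$ and $\Xi'=-\Div u(t,X)$. For any Borel function $f\ge0$,
\begin{equation}\label{marg}
\int_{\{\vr(t,X)\le3M\}}f(X(t))\,d\PP+\int f(Y(t))\,d\PP\le4M\int_{\Omega_t}f\,dx .
\end{equation}
By Minkowski's inequality $\delta_1$ and $\delta_2$ are absolutely continuous, and
\begin{equation}\label{dprime}
|\delta_1'|\le\big\|1_{\sigma>t}\big(u(X)-U(Y)\big)\big\|_{L^6(\PP)},\qquad|\delta_2'|\le\big\|1_{\sigma>t}\big(\Div u(X)-\Div U(Y)\big)\big\|_{L^2(\PP)} .
\end{equation}
By \eqref{marg}, both right-hand sides are in $L^2(0,T)$. Consequently
\begin{equation}\label{d0}
\delta(t)^2/t\to0\qquad\text{as }t\to0 .
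\end{equation}
On $\{\sigma\le t\}$ we have $|\Xi-\Theta|(\sigma)\ge\log2$. Therefore
\begin{equation}\label{bad}
\int_{\{\vr\ge2M\}}\vr\,dx\le\PP(\sigma\le t)\le C\delta^2 .
\end{equation}

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,\log2M]$ and $\chi=0$ on $[\log3M,\infty)$. For $G\in L^1(\PP)$, let $X_\#G$ be the function on $\Omega_t$ defined by
\[
\int(X_\#G)\,\vp\,dx=\int G\,\vp(X(t))\,d\PP,
\]
and define $Y_\#G$ in the same way.

\begin{Lemma}\label{L:push}
For a.a.\ $t$ we have $\|Y_\#G\|_2\le C\|G\|_{L^2(\PP)}$. The same bound holds for $X_\#G$ if $G$ vanishes where $\vr(t,X)>3M$. Moreover
\begin{equation}\label{push}
\|X_\#(\chi(\Xi)G)-Y_\#G\|_*\le C\delta\,\|G\|_{L^\infty(\PP)} .
\end{equation}
\end{Lemma}

\begin{proof}
The $L^2$ bounds follow from \eqref{marg} by duality. For \eqref{push} we must integrate $|\chi(\Xi)\vp(X)-\vp(Y)|$ with respect to $\PP$. By \eqref{marg} and \eqref{bad}, the set $\{\sigma\le t\}$ contributes at most $C\delta\|\vp\|_2$. On $\{\sigma>t\}$ we have $\chi(\Xi)=1$. By (D), H\"older's inequality and \eqref{marg}, this set contributes at most $C\delta_1\|\cM\vp\|_{6/5}$.
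\end{proof}

\subsection{The corrected velocity}

Let $b(s)=\chi(\log s)p(s)$ and $\zeta(\xi)=e^{-\xi}p(e^\xi)$. By \eqref{press}, $\zeta$ and $\zeta'$ are bounded on $(-\infty,\log3M]$. We have $p(r)=Y_\#\zeta(\Theta)$ and $b(\vr)=X_\#(\chi(\Xi)\zeta(\Xi))$. Adapting \cite{PV}, we introduce
\[
\tilde p=X_\#\big(\chi(\Xi)\zeta(\Theta)\big),\qquad\pi=\tilde p-p(r),\qquad z=\cK\pi,\qquad\Ut=U+z,\qquad w=u-\Ut .
\]
Then $|\tilde p|\le C\vr\chi(\log\vr)\le C$. Hence $z\in L^\infty(W^{1,s})$ for all $s<\infty$, and $w\in L^2(H^1_n)$. Furthermore
\begin{equation}\label{Ut}
\Ut=U_*+\cK\tilde p,\qquad\nu\Div\Ut=F+\tilde p-\bar\pi,\qquad\|\Div\Ut\|_\infty+\|\nabla\Ut\|_{s_0}\le Cg .
\end{equation}
We claim that
\begin{equation}\label{small}
\|z\|_6+|\bar\pi|+\|\vr\chi(\log\vr)-r\|_*+\|b(\vr)-\tilde p\|_2\le C\delta .
\end{equation}
The first three bounds follow from \eqref{K2} and from \eqref{push} with $G=\zeta(\Theta)$ and $G=1$. For the last, note that $\chi(\Xi)|\zeta(\Xi)-\zeta(\Theta)|$ is at most $C|\Xi-\Theta|$ on $\{\sigma>t\}$ and at most $C$ elsewhere. Now apply Lemma \ref{L:push} and \eqref{bad}.

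\begin{Lemma}\label{L:delta}
For a.a.\ $t$,
\[
\delta'\le C\|w\|_{H^1}+C\delta\big(g+\log^+(1/\delta)\big).
\]
\end{Lemma}

\begin{proof}
We estimate the right-hand sides of \eqref{dprime}, working on $\{\sigma>t\}$ and using \eqref{marg} throughout. With $z_r=\cK p(r)$,
\[
u(X)-U(Y)=(w+z)(X)+\big(U_*(X)-U_*(Y)\big)+\big(z_r(X)-z_r(Y)\big).
\]
By \eqref{small} and \eqref{Ub}, the first two terms have $L^6(\PP)$ norm at most $C(\|w\|_{H^1}+g\delta)$. For the third, let $s\ge12$ and $1/s_1=1/6-1/s$. By (D), (B) and the boundedness of $|X-Y|$, its norm is at most
\[
C\|1_{\sigma>t}(X-Y)\|_{L^{s_1}(\PP)}\|\cM z_r\|_s\le Cs\,\delta^{1-6/s}.
\]
The choice $s=12+\log^+(1/\delta)$ gives $C\delta(1+\log^+(1/\delta))$. If $\delta=0$, the term vanishes.

Next, by \eqref{Ut},
\begin{align*}
\nu\big(\Div u(X)-\Div U(Y)\big)={}&\nu\Div w(X)-\bar\pi+(\tilde p-b(\vr))(X)\\
&+\big(p(e^\Xi)-p(e^\Theta)\big)+\big(F(X)-F(Y)\big).
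\end{align*}
By \eqref{small}, the first line has $L^2(\PP)$ norm at most $C(\|w\|_{H^1}+\delta)$. The difference of the pressures has norm at most $C\delta_2$. By (D) and H\"older's inequality, the last term has norm at most $C\delta_1\|\cM F\|_3\le Cg\delta$.
\end{proof}

\begin{Lemma}\label{L:zdot}
We have $\pa_tz\in L^2(L^2)$, and for a.a.\ $t$
\[
\|\dot z\|_m\le C\big(\|w\|_{H^1}+g\delta\big).
\]
\end{Lemma}

\begin{proof}
\emph{Step 1: the equation for $\pi$.} For smooth $\vp$, we differentiate $\chi(\Xi)\zeta(\Theta)\vp(t,X)-\zeta(\Theta)\vp(t,Y)$ along the curves and integrate with respect to $\PP$. This gives
\begin{equation}\label{pieq}
\frac d{dt}\int\pi\vp=\int\pi\dot\vp+h\cdot\nabla\vp+k\vp,
\end{equation}
where $h=\tilde p\,(w+z)$ and, with $G=\zeta'(\Theta)\Theta'$,
\[
k=\big(X_\#(\chi(\Xi)G)-Y_\#G\big)+X_\#\big(\chi'(\Xi)\Xi'\zeta(\Theta)\big).
\]
By Lemma \ref{L:push}, $h,k\in L^2(L^2)$. Since $|G|\le Cg$, the first part of $k$ has $*$-norm at most $Cg\delta$. Where $\chi'(\Xi)\ne0$, we have $\sigma\le t$, $\vr(X)\le3M$ and $\Xi'=-\Div w(X)-\Div\Ut(X)$. By \eqref{bad} and \eqref{Ut}, the second part of $k$ has $L^2$ norm at most $C(\|w\|_{H^1}+g\delta)$. Thus
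\begin{equation}\label{hk}
\|h\|_m+\|k\|_*\le C\big(\|w\|_{H^1}+g\delta\big).
\end{equation}

\emph{Step 2: time regularity.} Write $z=\nabla\psi$, so that
\begin{equation}\label{zweak}
\nu\int z\cdot\nabla\vp=-\int(\pi-\bar\pi)\vp\qquad\text{for all }\vp\in H^1(\Omega_t).
\end{equation}
Pulled back by $\Phi$, this is a Neumann problem on $\Omega_0$ with smooth, uniformly elliptic coefficients. By \eqref{pieq} with test functions transported by $\Phi$, its right-hand side lies in $H^1(0,T;(H^1(\Omega_0))')$. Normalizing $\psi\circ\Phi$ to have mean zero, we get $\psi\circ\Phi\in H^1(0,T;H^1(\Omega_0))$. Since $\psi\in L^\infty(H^2)$, it follows that $\pa_t\psi\in L^2(H^1)$. In particular $\pa_tz\in L^2(L^2)$, and
\begin{equation}\label{grad}
\dot z+\sum_jz_j\nabla U_j=\nabla(\pa_t\psi+U\cdot z),\qquad\pa_t\psi+U\cdot z\in H^1\ \text{ for a.a.\ }t .
\end{equation}

\emph{Step 3: the estimate.} We differentiate \eqref{zweak} in time, for smooth $\vp$ independent of $t$, using \eqref{pieq} and
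\[
z\cdot(U\cdot\nabla)\nabla\vp=z\cdot\nabla(U\cdot\nabla\vp)-\big((z\cdot\nabla)U\big)\cdot\nabla\vp .
\]
The terms containing $U\cdot\nabla\vp$ cancel, by \eqref{zweak} applied to this function. What remains is
\[
\nu\int\dot z\cdot\nabla\vp=\int\Big(\nu(z\cdot\nabla)U-\nu z\Div U-h\Big)\cdot\nabla\vp-\int\Big(k-\bar\pi\Div U-\frac{d\bar\pi}{dt}\Big)\vp .
\]
By separability, for a.a.\ $t$ this holds for all smooth $\vp$. For $\bar\vp=0$ the term with $d\bar\pi/dt$ disappears. Since $m'>6/5$, \eqref{grad} and \eqref{weakN} give
\[
\|\dot z\|_m\le C\big(\|\nabla U\|_{s_0}\|z\|_6+\|h\|_m+\|k\|_*+|\bar\pi|\,\|\Div U\|_2\big).
\]
The lemma follows from \eqref{hk}, \eqref{small} and \eqref{Ub}.
\end{proof}

\subsection{Relative energy inequality}

We keep only the part of the potential energy that is carried by high densities:
\[
\cE(t)=\int\frac12\vr|w|^2+(H-H_b)(\vr).
\]
The function $H-H_b$ vanishes on $[0,2M]$. Under \eqref{growth} it is nonnegative, and it is at least $cs^\gamma$ for $s\ge6M$. By \eqref{bad}, in all three cases
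\begin{equation}\label{high}
\int|p(\vr)-b(\vr)|+\int_{\{\vr\ge2M\}}\vr^\gamma\le C(\cE+\delta^2).
\end{equation}

\begin{Proposition}\label{P:REI}
There are times $t_j\to0$ and numbers $\iota_j\to0$ such that, for a.a.\ $\tau>t_j$,
\begin{equation}\label{REI}
\cE(\tau)+\int_{t_j}^\tau a(w,w)\le\iota_j+\int_{t_j}^\tau\mathcal R,
\end{equation}
where
\begin{align*}
\mathcal R={}&\int(b(\vr)-\tilde p)\Div w-\int_{\Gamma_t}z\cdot Bw-\int\big(p(\vr)-b(\vr)\big)\Div\Ut\\
&-\int\vr w\cdot\big(\dot z+(w+z)\cdot\nabla\Ut\big)+\int(r-\vr)\dot U\cdot w .
\end{align*}
\end{Proposition}

\begin{proof}
\emph{Step 1: admissible test functions.} Let $0<t_0<\tau$ lie outside a suitable null set. On $(t_0,\tau)$, the tangential field $\vp=\Ut-V$ satisfies
\[
\vp\in L^2(W^{1,s})\ \ (s<\infty),\qquad\pa_t\vp\in L^2(L^m),\qquad\Div\vp\in L^2(L^\infty).
\]
This follows from \eqref{Ub}, \eqref{Ut} and Lemma \ref{L:zdot}, since $\pa_t\Ut=\dot U+\dot z-U\cdot\nabla\Ut$ and $U\in L^\infty(L^6)$.

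We apply Lemma \ref{L:smooth} on this interval. The fields $\Pi_\ep\vp$ converge in the first two senses, and hence in $C([t_0,\tau];L^m)$. Their divergences are bounded in $L^2(L^\infty)$ and converge in $L^2(L^2)$. On the other side,
\[
\vr\in L^\infty(L^\gamma),\quad\vr u\in L^\infty(L^{m'}),\quad\vr u\otimes u\in L^2(L^{s_0'}),\quad p(\vr)\in L^\infty(L^1),\quad\frac1\gamma+\frac2m=1 .
\]
For the pressure term, approximate $p(\vr)$ in $L^2(L^1)$ by bounded functions. It follows that, between $t_0$ and $\tau$, we may use $\vp$ in \eqref{wME} and $\frac12|\Ut|^2$ in the continuity equation.

\emph{Step 2: the inequality.} From \eqref{EI} on $(0,\tau)$ we subtract the first of these identities and add the second. We also subtract \eqref{Hb} taken between $t_0$ and $\tau$. The result is
\begin{equation}\label{pre}
\cE(\tau)+\int_{t_0}^\tau\cS(u,w)\le\iota(t_0)+\int_{t_0}^\tau\!\!\int b(\vr)\Div w-\big(p(\vr)-b(\vr)\big)\Div\Ut-\vr w\cdot(\pa_t\Ut+u\cdot\nabla\Ut),
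\end{equation}
where
\[
\iota(t_0)=\int_{\Omega_0}\Big(\frac12\vr_0|u_0|^2+H(\vr_0)-\vr_0u_0\cdot V(0)\Big)-\int_{\Omega_{t_0}}\Big(\vr u\cdot(\Ut-V)-\frac12\vr|\Ut|^2+H_b(\vr)\Big)+o(1).
\]
The term $o(1)$ collects the integrals over $(0,t_0)$ in \eqref{EI}. By \eqref{sME} and \eqref{K1},
\begin{align*}
\cS(u,w)&=a(w,w)+a(z,w)+\cS(U,w)\\
&=a(w,w)+\int\tilde p\Div w+\int_{\Gamma_t}z\cdot Bw-\int r\dot U\cdot w .
\end{align*}
Also $\pa_t\Ut+u\cdot\nabla\Ut=\dot U+\dot z+(w+z)\cdot\nabla\Ut$. Inserting both into \eqref{pre} gives \eqref{REI} with $\iota_j=\iota(t_j)$.

\emph{Step 3: the initial time.} Extend densities and momenta by zero, and extend $U$ boundedly in $H^1$. As $t\to0$ outside a null set, the weak formulations show that $\vr(t),r(t)\rightharpoonup\vr_0$ in $L^\gamma$ and $\vr u(t),rU(t)\rightharpoonup\vr_0u_0$ in $L^{m'}$. Choose such times $t_j\to0$ for which $U(t_j)$ converges strongly in $L^m$, say to $U^0$. Passing to the limit in $rU$ gives $\vr_0U^0=\vr_0u_0$. By \eqref{small}, $\|z(t_j)\|_6\to0$. Hence both $\int\vr u\cdot\Ut$ and $\int\vr|\Ut|^2$ at time $t_j$ tend to $\int\vr_0|u_0|^2$. Finally, $\int H_b(\vr(t_j))\to\int H(\vr_0)$ by \eqref{Hb}, since $\vr_0\le M$. Thus $\iota(t_j)\to0$.
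\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Put $y=\delta^2/t$ and $Z=\cE+y$. Both functions are essentially bounded, and $\delta^2\le CZ$. Let $\vartheta>0$. We estimate the terms of $\mathcal R$ in turn.

By \eqref{small}, \eqref{K2}, \eqref{high} and \eqref{Ut}, the first three terms are bounded by
\[
C\delta\|w\|_{H^1}+CgZ\le\vartheta\|w\|_{H^1}^2+C_\vartheta gZ .
\]

For the fourth term we use $\|\vr w\|_{m'}\le C\cE^{1/2}$, and we split $w\cdot\nabla\Ut=w\cdot\nabla U_*+w\cdot\nabla\cK\tilde p$. By Lemma \ref{L:zdot}, this term is at most
\[
C\|\nabla U_*\|_\infty\cE+C\cE^{1/2}\big(\|\dot z\|_m+\|z\|_6\|\nabla\Ut\|_{s_0}+\|w\|_6\|\nabla\cK\tilde p\|_{s_0}\big)\le\vartheta\|w\|_{H^1}^2+C_\vartheta gZ .
\]

In the fifth term we write $\vr=\vr\chi(\log\vr)+\vr(1-\chi(\log\vr))$. By \eqref{small},
\[
\Big|\int\big(r-\vr\chi(\log\vr)\big)\dot U\cdot w\Big|\le C\delta\|\dot U\cdot w\|_{W^{1,6/5}}\le C\delta\|\dot U\|_{H^1}\|w\|_{H^1}\le\vartheta\|w\|_{H^1}^2+C_\vartheta t\|\dot U\|_{H^1}^2\,y .
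\]
It remains to bound $I=\int_{\{\vr\ge2M\}}\vr|\dot U||w|$. In case (i), $I=0$. Otherwise let $\alpha=\frac{2\gamma-3}{2\gamma-2}$, so that $\alpha+\gamma(1-\alpha)=\frac32$. By \eqref{bad} and \eqref{high},
\[
\int_{\{\vr\ge2M\}}\vr^{3/2}\le\Big(\int_{\{\vr\ge2M\}}\vr\Big)^\alpha\Big(\int_{\{\vr\ge2M\}}\vr^\gamma\Big)^{1-\alpha}\le Ct^\alpha Z .
\]
We factor $\vr|w|=\vr^{3/4}(\sqrt\vr|w|)^{1/2}|w|^{1/2}$. H\"older's inequality with exponents $6,2,4,12$ gives
\[
I\le C\|\dot U\|_6\,(t^\alpha Z)^{1/2}\,\cE^{1/4}\,\|w\|_6^{1/2}\le\vartheta\|w\|_{H^1}^2+C_\vartheta\,t^{2\alpha/3}\|\dot U\|_6^{4/3}Z .
\]
In case (iii) the coefficient of $Z$ is integrable by \eqref{extra}. In case (ii) it is integrable because
\[
\int_0^Tt^{2\alpha/3}\|\dot U\|_6^{4/3}\le\Big(\int_0^Tt\|\dot U\|_6^2\Big)^{2/3}\Big(\int_0^Tt^{-\frac1{\gamma-1}}\Big)^{1/3}<\infty .
\]

We insert these bounds into \eqref{REI}, use (A), fix $\vartheta$ small, and let $j\to\infty$. For some $g_1\in L^1(0,T)$ and a.a.\ $\tau$ we obtain
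\begin{equation}\label{fin1}
\cE(\tau)+c\int_0^\tau\|w\|_{H^1}^2\le\int_0^\tau g_1Z .
\end{equation}
On the other hand, Lemma \ref{L:delta} gives
\[
y'=\frac{2\delta\delta'}t-\frac{\delta^2}{t^2}\le C\|w\|_{H^1}\frac\delta t-\frac{\delta^2}{t^2}+Cy\Big(g+\log^+\frac1\delta\Big)\le C\|w\|_{H^1}^2+Cy\Big(g+\log^+\frac1t+\log^+\frac1y\Big).
\]
We integrate this from $0$, using \eqref{d0}, and add a large multiple of \eqref{fin1}. The function $s\mapsto s(1+\log^+(1/s))$ is nondecreasing. Therefore, for some $g_2\in L^1(0,T)$ and a.a.\ $\tau$,
\[
Z(\tau)\le\int_0^\tau g_2\,Z\Big(1+\log^+\frac1Z\Big)\,dt .
\]
Osgood's lemma yields $Z=0$, so $\delta=0$. By \eqref{bad}, $\vr<2M$ almost everywhere. Then \eqref{small} gives $\vr=r$ and $z=0$, and \eqref{fin1} gives $w=0$. Hence $u=U$. \qed

\section{Concluding remarks}\label{s:rem}

We have assumed that $\Omega_0$ and $V$ are smooth, which is more than is assumed in \cite{KNP}. We have not tried to count the derivatives that are needed.

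The no-slip condition, which \cite{KNP} also covers, is not treated here. The proofs use the fact that the pressure is balanced by the tangential gradient $\cK\pi$, whose divergence is $(\pi-\bar\pi)/\nu$. This field does not vanish on the boundary.

Condition \eqref{extra} is used only in the estimate of $I$, that is, on the set where the density of the weak solution is large. For $3/2<\gamma\le2$ we have not shown that it can be dropped for general data \eqref{data}. In this range, for such data, we prove uniqueness without further conditions only among weak solutions with bounded density.

\end{document}
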